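\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\Ein}{\EE_{\mathrm{in}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}[1]{\smallskip\noindent{\sl Proof of #1.}\ }
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1.}\ }

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title{Cauchy problem and cooling for inelastic hard spheres:
a short proof by translations and the first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
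\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Mischler, Mouhot
and Rodriguez Ricard on the spatially homogeneous inelastic Boltzmann
equation for hard spheres, with a collision rate that may depend on the
kinetic energy. Existence and uniqueness follow from translation invariance
and one weighted $L^1$ inequality. The long-time behaviour follows from the
energy identity and one inequality for the first moment. No Orlicz space,
nonlinear change of variables, fixed point theorem or exponential moment is
used. The argument also shows that the energy tends to zero whenever the
dissipation rate is continuous and positive, as those authors expected.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A spatially homogeneous gas of inelastic hard spheres is described by a
probability density $f(t,v)$ on the velocity space $\R^N$, $N\ge2$, which
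solves
\begin{equation}\label{eq}
\partial_t f=Q_{\EE(t)}(f,f),\qquad f(0,\cdot)=\fin,\qquad
\EE(t):=\int_{\R^N}f(t,v)\,|v|^2\,dv .
\end{equation}
Collisions dissipate the kinetic energy $\EE$, and the collision operator is
allowed to depend on it. We study whether solutions exist, whether they are
unique, whether $\EE$ tends to zero, and whether it can do so in finite time.

The cooling of such a gas was predicted by Haff \cite{Haff}. Hard spheres
with a constant restitution coefficient were studied in \cite{GPV,BGP}.
For general collision rates the four questions were treated by Mischler,
Mouhot and Rodriguez Ricard \cite[Theorems~1.2 and~1.4]{MMR}. Later papers
such as \cite{AL,Rey} rely on their Cauchy theory, and we know of no other
proof in the energy-dependent case.

The proof in \cite{MMR} first solves the equation with a prescribed rate.
It then couples the rate to the energy by Schauder's theorem, using
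estimates in Orlicz spaces and a weak stability theorem. Uniqueness requires
a study of the maps $v\mapsto v'$ and $v_*\mapsto v'$, of their Jacobians
and of their ranges as the restitution coefficient varies. The cooling
results use compactness in time, sharp Povzner inequalities and exponential
moments. For the elastic equation there is a shorter route to existence,
through differential equations in Banach spaces; it is due to Bressan and is
developed in \cite{AG}. It needs a one-sided Lipschitz condition, which mere
continuity of the rate with respect to $\EE$ does not provide.

\smallskip
Our proof rests on three observations.

\smallskip
(i) Once its energy parameter is fixed, the collision operator commutes with
translations. The weighted $L^1$ stability inequality therefore compares an
approximate solution with its own translates. This makes the explicit Euler
scheme for the coupled equation {\em strongly} compact, so that existence is
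proved as in Peano's theorem. The stability inequality is classical
\cite{DiB,MW}, and is Proposition~3.4 of \cite{MMR} in the present setting.
It is applied to translates in \cite[Proposition~4.2]{MMR}, in order to
propagate $BV$ regularity. Drawing compactness from it is a device borrowed
from scalar conservation laws \cite{Kr,CM}.

\smallskip
(ii) If the {\em relative} velocity is held fixed, each outgoing velocity is
a translate of the velocity of the centre of mass. Changing the restitution
coefficient only changes this translation. Its effect is estimated by one
integration by parts, and uniqueness follows.

\smallskip
(iii) The first moment $\int f|v|\,dv$ cannot decay too fast, and it
increases when the energy is carried by a few fast particles. The first fact
limits the speed of cooling. The second prevents energy from surviving in
the tails. Lower bounds of this kind, for concave functions of $|v|^2$, are
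known in the elastic theory as reverse Povzner inequalities \cite{MW,Lu}.
Cooling rates have been derived from moments in \cite{AL} for weak
inelasticity, and in \cite{ABCL} in dimension one.

\subsection{The collision operator}

We work in the framework of \cite{MMR}. Let $D$ be the closed unit ball of
$\R^N$. Given incoming velocities $v,v_*$ and a parameter $z\in D$, put
\begin{equation}\label{param}
u=v-v_*,\quad V=\frac{v+v_*}2,\qquad
v'=V+\frac{|u|}2\,z,\quad v'_*=V-\frac{|u|}2\,z .
\end{equation}
Then $dv\,dv_*=dV\,du$, and
\begin{equation}\label{micro}
v'+v'_*=v+v_*,\qquad
|v'|^2+|v'_*|^2=|v|^2+|v_*|^2-\tfrac12(1-|z|^2)\,|u|^2 .
\end{equation}
Collisions occur at the rate $|u|\,b(\EE,u;dz)$, where
$b=\alpha(\EE)\,\beta(\EE,u;dz)$, $\alpha\ge0$, and $\beta(\EE,u;\cdot)$ is
a probability measure on $D$. With the usual notation
$\varphi'=\varphi(v')$, $g_*=g(v_*)$, and so on, we define
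\begin{equation}\label{Q}
\jp{Q_\EE(f,g),\varphi}=\frac12\iiint f\,g_*\,
(\varphi'+\varphi'_*-\varphi-\varphi_*)\,|u|\,b(\EE,u;dz)\,dv\,dv_* .
\end{equation}
The energy dissipation rate is
\[
\Delta(\EE,u)=\frac14\int_D(1-|z|^2)\,b(\EE,u;dz)\in[0,\alpha(\EE)/4].
\]

We write $\hat u=u/|u|$, $\jp v=(1+|v|^2)^{1/2}$ and $\tau_yf=f(\cdot-y)$.
The space $L^1_q$ has the norm $\|f\|_q=\int|f|\jp v^q\,dv$. The space
$BV_4$ consists of the distributional limits of sequences of smooth
functions $g_k$ for which $\|g_k\|_4+\|\nabla g_k\|_4$ is bounded. The
initial datum always satisfies
\begin{equation}\label{init}
0\le\fin\in L^1_3,\qquad\int\fin\,dv=1,\qquad\int\fin\,v\,dv=0,
\end{equation}
and $\Ein>0$ denotes its energy.

\subsection{Assumptions on the collision rate}

The following three conditions are the standing assumptions of \cite{MMR},
and they are in force throughout.
\begin{itemize}
\item[\bf B1.] $\beta(\EE,u;dz)=\beta(\EE,-u;-dz)$.
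\item[\bf B2.] The function $\alpha$ is continuous on $(0,\infty)$. For each
$\varphi\in C_c(\R^N)$, the integral $\int_D\varphi(v')\,\beta(\EE,u;dz)$ is
continuous in $(v,v_*,\EE)$.
\item[\bf B3.] $\beta(\EE,u;\{|\hat u\cdot z|>1-\eps\})\to0$ as $\eps\to0$,
uniformly for $u\ne0$ and for $\EE$ in compact subsets of $(0,\infty)$.
\end{itemize}
We call $b$ {\em visco-elastic} if there are functions $e$ with values in
$[0,1]$ and $\tilde b\ge0$, both of the variables
$(\EE,|u|,\hat u\cdot\sigma)$, such that
\begin{equation}\label{visco}
\int_D\Phi(z)\,b(\EE,u;dz)=\int_{\Sph^{N-1}}
\Phi\Big(\frac{1-e}2\,\hat u+\frac{1+e}2\,\sigma\Big)\,\tilde b\,d\sigma
\qquad\text{for all }\Phi\in C(D).
\end{equation}
In that case $\alpha(\EE)=\int\tilde b\,d\sigma$. We keep the names given in
\cite{MMR} to the optional assumptions.
\begin{itemize}
\item[\bf H1.] $b$ is visco-elastic, $\tilde b$ is bounded and $e=e(\EE)$.
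Both $\EE\mapsto e(\EE)$ and $\EE\mapsto\tilde b\in L^1(d\sigma)$ are
locally Lipschitz on $(0,\infty)$, uniformly in $u$.
\item[\bf H2.] $\Delta$ is continuous and positive on
$(0,\infty)\times\R^N$.
\item[\bf H4.] $b$ is visco-elastic, $e=e(\EE,|u|)$, and $\tilde b$ is
nondecreasing and convex in $\hat u\cdot\sigma$. There are constants
$b_0,b_1\in(0,\infty)$ with $b_0\le\tilde b\le b_1$ a.e.
\end{itemize}
Assumption {\bf H3} of \cite{MMR}, a lower bound on $\Delta$ at large
relative velocities, will not be needed.

\subsection{The main results}

\begin{defin}\label{def}
A {\em solution} on $[0,T]$ is a nonnegative function
$f\in C([0,T];L^1_2)\cap L^\infty(0,T;L^1_3)$, with $\EE(t)>0$, that
satisfies \eqref{eq} in the sense of distributions. Equivalently,
\begin{equation}\label{weak}
\int f(t)\,\varphi\,dv=\int\fin\,\varphi\,dv
+\int_0^t\jp{Q_{\EE(s)}(f(s),f(s)),\varphi}\,ds
\end{equation}
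for all $t\le T$ and $\varphi\in C_c(\R^N)$. A {\em maximal solution}, with
{\em cooling time} $T_c\in(0,\infty]$, is a function that is a solution on
$[0,T]$ for every $T<T_c$, and for which either $T_c=\infty$ or
$\EE(t)\to0$ as $t\to T_c$.
\end{defin}

Every solution conserves mass and momentum and has nonincreasing energy; see
\eqref{energy} below. We begin with the non-coupled case.

\begin{theo}\label{thL}
Suppose that $b$ does not depend on $\EE$, and let $\fin$ satisfy
\eqref{init}.
\begin{enumerate}
\item[(i)] For each $T>0$ there is exactly one solution on $[0,T]$. In
particular $T_c=\infty$.
\item[(ii)] If {\bf H2} holds, then
\begin{equation}\label{cool}
\EE(t)\to0\quad\text{and}\quad f(t)\rightharpoonup\delta_{v=0}
\ \text{ weakly-$*$ as measures,}\quad\text{as }t\to T_c .
\end{equation}
\end{enumerate}
\end{theo}

The main theorem allows the rate to depend on the energy.

\begin{theo}\label{thNL}
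Let $\fin$ satisfy \eqref{init}.
\begin{enumerate}
\item[(i)] There is a maximal solution.
\item[(ii)] If {\bf H1} holds and $\fin\in BV_4\cap L^1_5$, it is the only
solution on $[0,T]$, for each $T<T_c$.
\end{enumerate}
Moreover, every maximal solution has the following properties.
\begin{enumerate}
\item[(iii)] If {\bf H2} holds, then \eqref{cool} holds.
\item[(iv)] If $\alpha(\EE)=O(\EE^{-1/2})$ as $\EE\to0$, then $T_c=\infty$.
This is the case if $\alpha$ is bounded near $0$, and in particular if
{\bf H4} holds.
\item[(v)] If $\Delta(\EE,u)\ge\Delta_0\,\EE^\delta$ with $\Delta_0>0$ and
$\delta<-1/2$, then $T_c<\infty$.
\end{enumerate}
\end{theo}

\begin{rems}\label{rems}\rm
These statements contain Theorems~1.2 and~1.4 of \cite{MMR}. They are
stronger in two respects.

\smallskip
1. In \cite{MMR}, \eqref{cool} is obtained under {\bf H2} together with
either {\bf H3} or {\bf H4}. That {\bf H2} alone should suffice is suggested
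there, in the proof of Proposition~5.1.

\smallskip
2. In \cite[Theorem~1.4(iv)]{MMR}, the conclusion $T_c=\infty$ is reached in
two cases. In case~a, $\alpha$ is bounded near $0$ and {\bf B3} is uniform
near $\EE=0$. In case~b, {\bf H4} holds, $\Delta$ is bounded by an increasing
function of $\EE$, and $\fin$ has an exponential moment. Since {\bf H4}
gives $\alpha\le b_1|\Sph^{N-1}|$, both cases fall under~(iv).

One might also wish to impose the bounds of {\bf H4} on $\tilde b/\alpha$
instead of $\tilde b$, so as to allow unbounded $\alpha$. The appendix shows
that case~b remains true in that form, without the exponential moment.
\end{rems}

\subsection{Plan of the paper}

Section~\ref{secQ} contains two lemmas on the collision operator.
Section~\ref{secC} proves existence and uniqueness, and
Section~\ref{secT} deals with cooling. The proofs of the theorems do not use
the appendix, nor any result of \cite{MMR}.

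Apart from integration theory, Gronwall's lemma and Ascoli's theorem, we use
only the Kolmogorov--Riesz theorem \cite[Corollary~4.27]{Br}: a bounded
subset of $L^1(\R^N)$ is relatively compact if $\int_{|v|>R}|f|\to0$ as
$R\to\infty$ and $\|\tau_yf-f\|_0\to0$ as $y\to0$, both uniformly on the set.

\section{Estimates on the collision operator}\label{secQ}

\subsection{Weighted $L^1$ inequalities}

For $n\in(0,\infty]$, let $Q^n_\EE$ be the operator \eqref{Q} with the rate
$|u|\,b$ replaced by $B=\min(|u|,n)\,b$. Thus $Q^\infty_\EE=Q_\EE$. The
corresponding collision frequency is
\[
\nu_g(v)=\alpha(\EE)\int g_*\min(|u|,n)\,dv_* .
\]

\begin{lem}\label{lemQ}
Fix $\EE$ and $n$, and write $Q=Q^n_\EE$, $\alpha=\alpha(\EE)$. Let $q\ge2$,
and let $f,g,h$ belong to $L^1_{q+1}$, or only to $L^1_q$ if $n<\infty$.
The following hold, with a constant $C$ depending only on $q$.
\begin{enumerate}
\item[(i)] $Q(f,g)=Q(g,f)$ is a function in $L^1_q$,
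$\tau_yQ(f,g)=Q(\tau_yf,\tau_yg)$, and
\begin{equation}\label{bound}
\|Q(f,g)\|_q\le C\alpha\,\big(\|f\|_{q+1}\|g\|_0+\|f\|_0\|g\|_{q+1}\big).
\end{equation}
\item[(ii)] If $f\ge0$, then $Q(f,f)\ge-\nu_ff$ and
$\int Q(f,f)\jp v^q\,dv\le C\alpha\,\|f\|_2\|f\|_q$.
\item[(iii)] If $g\ge0$, then $Q(h,g)=G-\frac12\nu_gh$, where
\[
\|G\|_q\le\tfrac12\|\nu_gh\|_q+C\alpha\,\|g\|_{q+1}\|h\|_q .
\]
\end{enumerate}
\end{lem}

\pf{Lemma \ref{lemQ}}
Put $w=\jp v^q$. By \eqref{micro},
\begin{equation}\label{super}
w'+w'_*\le\big(\jp v^2+\jp{v_*}^2\big)^{q/2}\le C\,(w+w_*).
\end{equation}
Hence $Q(f,g)$ is a signed measure with a finite moment of order $q$, and
\eqref{bound} holds. This measure is absolutely continuous. Indeed, for
fixed $(u,z)$, each of $v,v_*,v',v'_*$ is a translate of $V$. If $\varphi$
is the indicator function of a null set, integrating first in $V$ therefore
gives $\jp{Q(f,g),\varphi}=0$. Symmetry follows from {\bf B1} and the
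substitution $(v,v_*,z)\to(v_*,v,-z)$. Translation invariance holds because
$B$ does not depend on $V$. This proves (i).

If $|v|\ge|v_*|$, then \eqref{super} and the mean value theorem give
$w'+w'_*\le w+C\jp v^{q-2}\jp{v_*}^2$, while $|u|\le2\jp v$. The other case
is symmetric. We obtain the elementary Povzner inequality \cite{Pov}
\begin{equation}\label{povz}
\min(|u|,n)\,(w'+w'_*-w-w_*)\le
C\,\big(\jp v^q\jp{v_*}^2+\jp v^2\jp{v_*}^q\big).
\end{equation}
This gives the second claim of (ii). The first follows by dropping
$\varphi'+\varphi'_*$ in \eqref{Q}, for $\varphi\ge0$.

For (iii), note that $G=Q(h,g)+\frac12\nu_gh$ is obtained by deleting the
term $-\varphi$ from \eqref{Q}. Therefore
\[
\|G\|_q-\tfrac12\|\nu_gh\|_q\le
\frac12\iiint|h|\,g_*\,(w'+w'_*+w_*-w)\,B\,dv\,dv_* .
\]
Adding $2\min(|u|,n)\,w_*$ to both sides of \eqref{povz}, we find that
\[
\min(|u|,n)\,(w'+w'_*+w_*-w)\le C\jp v^q\jp{v_*}^{q+1},
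\]
and (iii) follows.
\qed

Let $f$ be a solution on $[0,T]$. Its energy stays in a compact subset of
$(0,\infty)$, so $Q_{\EE(t)}(f,f)$ is bounded in $L^1_2$ by \eqref{bound}.
Thus \eqref{eq} holds in integrated form in $L^1_2$. In particular
$f(\cdot,v)$ is absolutely continuous for almost every $v$, and \eqref{weak}
extends to all measurable $\varphi$ with $|\varphi|\le C\jp v^2$. The
choices $\varphi=1,\,v,\,|v|^2$ give
\begin{equation}\label{energy}
\int f\,dv=1,\qquad\int f\,v\,dv=0,\qquad
\frac{d\EE}{dt}=-\iint f f_*\,|u|^3\Delta(\EE,u)\,dv\,dv_*=:-\DD .
\end{equation}

\subsection{Dependence on the energy}

We measure regularity by
\[
[f]=\sup_{0<|y|\le1}\frac{\|\tau_yf-f\|_4}{|y|}.
\]
For smooth $g$ we have $[g]\le C\|\nabla g\|_4$. The norm $\|\cdot\|_4$ is
lower semicontinuous under distributional convergence, so $[f]<\infty$ for
every $f\in BV_4\cap L^1_4$.

\begin{lem}\label{lemLip}
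Assume {\bf H1}, and let $K\subset(0,\infty)$ be compact. For all
$\EE_1,\EE_2\in K$ and $f\in L^1_4$,
\[
\|Q_{\EE_1}(f,f)-Q_{\EE_2}(f,f)\|_2\le
C_K\,|\EE_1-\EE_2|\;\|f\|_4\,\big(\|f\|_4+[f]\big).
\]
\end{lem}

\pf{Lemma \ref{lemLip}}
The argument of $\Phi$ in \eqref{visco} is $1$-Lipschitz in $e$. Hence
{\bf H1} implies, for all $\Phi\in C^1(D)$ and $u\ne0$,
\begin{equation}\label{flat}
\Big|\int_D\Phi\,\big(b(\EE_1,u;dz)-b(\EE_2,u;dz)\big)\Big|
\le C_K\,|\EE_1-\EE_2|\,\sup_D\big(|\Phi|+|\nabla\Phi|\big).
\end{equation}
This is the only consequence of {\bf H1} that we use.

We may assume that $[f]<\infty$. The standard mollifications $f_\eps$ of $f$
converge to $f$ in $L^1_4$, and their difference quotients show that
$\|\nabla f_\eps\|_4\le C[f]$. By \eqref{bound}, it is thus enough to treat
smooth $f$, with $\|\nabla f\|_4$ in place of $[f]$.

Take $\varphi\in C^1_c(\R^N)$ with $|\varphi|\le\jp v^2$, and set
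$F(V,u)=f(V+u/2)\,f(V-u/2)$. Then
\begin{gather*}
\jp{Q_\EE(f,f),\varphi}=\frac12\int|u|\int_D\Phi_u(z)\,b(\EE,u;dz)\,du,\\
\Phi_u(z):=\int F\,(\varphi'+\varphi'_*-\varphi-\varphi_*)\,dV .
\end{gather*}
By \eqref{param}, $\nabla_z\varphi'=\frac{|u|}2\nabla_V\varphi'$ and
$\nabla_z\varphi'_*=-\frac{|u|}2\nabla_V\varphi'_*$. Integrating by parts in
$V$, we get
\[
\nabla\Phi_u(z)=-\frac{|u|}2\int(\varphi'-\varphi'_*)\,\nabla_VF\,dV .
\]
Now $|\varphi'|+|\varphi'_*|\le\jp v^2+\jp{v_*}^2$ for every $z$, and
$|u|\le2\max(\jp v,\jp{v_*})$. Consequently
\begin{align*}
\int|u|\,\sup_D\big(|\Phi_u|+|\nabla\Phi_u|\big)\,du
&\le C\iint\big(|F|+|\nabla_VF|\big)\jp v^4\jp{v_*}^4\,dV\,du\\
&\le C\,\|f\|_4\,\big(\|f\|_4+\|\nabla f\|_4\big).
\end{align*}
Apply \eqref{flat} to each $\Phi_u$, and take the supremum over $\varphi$.
\qed

\section{Proof of existence and uniqueness}\label{secC}

\subsection{The Euler scheme and existence}

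\begin{prop}\label{propE}
For every $\fin$ satisfying \eqref{init} there is a maximal solution $f$.
If $\|\fin\|_5+[\fin]<\infty$, it can be chosen so that
$\|f(t)\|_5+[f(t)]$ is bounded on $[0,T]$ for each $T<T_c$.
\end{prop}

\pf{Proposition \ref{propE}}
We solve the equation until half of the energy has been lost, and then start
again.

\step{1. The scheme}
Let $A=1+\max\{\alpha(\EE):\Ein/2\le\EE\le\Ein\}$. For an integer $n\ge1$,
take the time step $\theta=1/(An)$. Define $f_0=\fin$ and
\[
f_{k+1}=f_k+\theta\,Q^n_{\EE_k}(f_k,f_k),\qquad
\EE_k=\max\Big(\int f_k|v|^2\,dv,\ \frac{\Ein}2\Big).
\]
Suppose that $f_k$ satisfies \eqref{init} and has energy at most $\Ein$.
Then $\theta\nu_{f_k}\le1$, so $f_{k+1}\ge0$ by Lemma~\ref{lemQ}(ii). By
Lemma~\ref{lemQ}(i) and \eqref{micro}, $f_{k+1}$ again satisfies
\eqref{init}, and its energy is at most that of $f_k$. By induction these
properties hold for all $k$.

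Let $q=2$. If $\fin\in L^1_5$, we also allow $q=4$. Since
$\|f_k\|_2\le1+\Ein$, Lemma~\ref{lemQ}(ii) gives
\[
\|f_{k+1}\|_{q+1}\le(1+C\theta)\,\|f_k\|_{q+1}.
\]
Next fix $|y|\le1$, and put $h_k=\tau_yf_k-f_k$ and $g_k=\tau_yf_k+f_k$.
Translation invariance and symmetry give
\[
h_{k+1}=h_k+\theta\,Q^n_{\EE_k}(h_k,g_k)
=\big(1-\tfrac\theta2\nu_{g_k}\big)\,h_k+\theta\,G,
\]
with $G$ as in Lemma~\ref{lemQ}(iii). The function $g_k$ has mass $2$, so
the factor in front of $h_k$ is nonnegative. When we take norms, the terms
$\frac\theta2\|\nu_{g_k}h_k\|_q$ therefore cancel, and
\[
\|h_{k+1}\|_q\le\big(1+C\theta\,\|f_k\|_{q+1}\big)\,\|h_k\|_q .
\]
Iterating the two inequalities, we obtain for $k\theta\le T+1$ and
$|y|\le1$
\begin{equation}\label{apriori}
\|f_k\|_{q+1}\le C_T,\qquad
\|\tau_yf_k-f_k\|_q\le C_T\,\|\tau_y\fin-\fin\|_q ,
\end{equation}
where $C_T$ does not depend on $n$, $k$ or $y$.

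\step{2. The limit $n\to\infty$}
Let $f^n$ be the piecewise affine function of time with
$f^n(k\theta)=f_k$. By convexity it satisfies \eqref{apriori} on $[0,T]$.
Take $q=2$. Translations are continuous in $L^1_2$, so the Kolmogorov--Riesz
theorem shows that $\{f^n(t):n\ge1,\ t\le T\}$ is relatively compact in
$L^1$. It is then relatively compact in $L^1_2$, being bounded in $L^1_3$.
By \eqref{bound}, the maps $f^n:[0,T]\to L^1_2$ are uniformly Lipschitz.
Ascoli's theorem and a diagonal argument give a subsequence that converges
in $L^1_2$, locally uniformly on $[0,\infty)$, to a nonnegative limit $f$.
By Fatou's lemma, $f(t)$ satisfies \eqref{apriori} for every $t\le T$. Its
energy $\EE(t)$ is nonincreasing.

For $s\in[k\theta,(k+1)\theta)$, put $\bar f^n(s)=f_k$ and
$\bar\EE^n(s)=\EE_k$. Along the subsequence, $\bar f^n(s)\to f(s)$ in
$L^1_2$ and $\bar\EE^n(s)\to\max(\EE(s),\Ein/2)$. For
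$\varphi\in C_c(\R^N)$ the scheme reads
\begin{gather*}
\int f^n(t)\,\varphi\,dv=\int\fin\,\varphi\,dv
+\frac12\int_0^t\!\!\iint\bar f^n\bar f^n_*\,\Gamma_n\,dv\,dv_*\,ds,\\
\Gamma_n:=\min(|u|,n)\int_D(\varphi'+\varphi'_*-\varphi-\varphi_*)\,
b(\bar\EE^n(s),u;dz).
\end{gather*}
We have $|\Gamma_n|\le4A\,|u|\sup|\varphi|$, and $\Gamma_n$ converges
pointwise by {\bf B2}. (The term $\varphi'_*$ is reduced to $\varphi'$ by
{\bf B1}.) Also $|u|\bar f^n\bar f^n_*\to|u|ff_*$ in
$L^1((0,t)\times\R^{2N})$. By dominated convergence, $f$ satisfies
\eqref{weak} with $\max(\EE(s),\Ein/2)$ in place of $\EE(s)$. Thus $f$ is a
solution up to the first time $t_1\in(0,\infty]$ at which $\EE=\Ein/2$.

\step{3. Continuation}
If $t_1=\infty$, we are done. Otherwise $f(t_1)$ satisfies \eqref{init}, and
we repeat the construction from this datum. Either some stage lasts for
ever, or we obtain times $t_1<t_2<\cdots$ with $\EE(t_j)=2^{-j}\Ein$, and we
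set $T_c=\lim t_j$. In both cases the result is a maximal solution. An
interval $[0,T]$ with $T<T_c$ meets finitely many stages. The last assertion
follows by applying \eqref{apriori} with $q=4$ on each of them.
\qed

\subsection{Uniqueness}

\begin{prop}\label{propU}
Suppose either that $b$ does not depend on $\EE$, or that {\bf H1} holds and
$\fin\in BV_4\cap L^1_5$. Let $f$ be given by Proposition~\ref{propE}, and
let $T<T_c$. Then every solution $g$ on $[0,T]$ with initial datum $\fin$ is
equal to $f$.
\end{prop}

\pf{Proposition \ref{propU}}
The energies $\EE_f$ and $\EE_g$ stay in a compact subset of $(0,\infty)$.
The difference $h=f-g$ satisfies
\[
\partial_th=Q_{\EE_g}(h,f+g)+R,\qquad R=Q_{\EE_f}(f,f)-Q_{\EE_g}(f,f).
\]
In the first case $R=0$. In the second, $\|f\|_4+[f]$ is bounded on $[0,T]$,
and Lemma~\ref{lemLip} gives $\|R\|_2\le C|\EE_f-\EE_g|\le C\|h\|_2$. With
$G$ as in Lemma~\ref{lemQ}(iii), we have almost everywhere
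\[
\partial_t|h|\le|G|-\tfrac12\nu_{f+g}|h|+|R| .
\]
Integration against $\jp v^2$ yields
$\frac d{dt}\|h\|_2\le C\,(1+\|f+g\|_3)\,\|h\|_2$. Since $h(0)=0$,
Gronwall's lemma gives $h=0$.
\qed

This proves parts (i) and (ii) of Theorem~\ref{thNL}. It also proves
Theorem~\ref{thL}(i), except for the equality $T_c=\infty$.

\section{The cooling process}\label{secT}

From now on $f$ is any maximal solution. Its first moment
\[
M(t)=\int f(t,v)\,|v|\,dv
\]
is locally Lipschitz and satisfies $0<M\le\EE^{1/2}$. Let
$z_\perp=z-(\hat u\cdot z)\,\hat u$, and put
\[
\Sigma(\EE,u)=\int_D|z_\perp|^2\,b(\EE,u;dz).
\]

\begin{lem}\label{lemM}
For almost every $t\in(0,T_c)$,
\begin{equation}\label{first}
\frac{dM}{dt}\ge\frac16\iint ff_*\,|u|^2\,\Sigma(\EE,u)\,dv\,dv_*
-4\,\alpha(\EE)\,M^2 .
\end{equation}
\end{lem}

\pf{Lemma \ref{lemM}}
We claim that
\begin{equation}\label{geom}
|v'|+|v'_*|-|v|-|v_*|\ge\tfrac13|u|\,|z_\perp|^2-4\min(|v|,|v_*|).
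\end{equation}
By symmetry we may assume $|v_*|\le|v|$. We have
$v'-v_*=\frac12(u+|u|z)$ and $v'_*-v_*=\frac12(u-|u|z)$. Reverse the
component of the second vector orthogonal to $u$. Its length is unchanged,
and the sum of the two vectors becomes $u+|u|z_\perp$. Hence
\[
|v'-v_*|+|v'_*-v_*|\ge|u|\,(1+|z_\perp|^2)^{1/2}
\ge|u|+\tfrac13|u|\,|z_\perp|^2 .
\]
The left side is at most $|v'|+|v'_*|+2|v_*|$, and $|u|\ge|v|-|v_*|$. This
proves \eqref{geom}. Now take $\varphi=|v|$ in \eqref{weak}, and use
$|u|\min(|v|,|v_*|)\le2|v||v_*|$.
\qed

\begin{prop}\label{propCool}
If {\bf H2} holds, then \eqref{cool} holds.
\end{prop}

\pf{Proposition \ref{propCool}}
Since $f(t)$ is a probability density and $\int_{|v|>r}f\le\EE/r^2$, it is
enough to show that $\EE\to0$. Suppose not. Then $T_c=\infty$, and $\EE(t)$
stays in $K=[\EE_\infty,\Ein]$ for some $\EE_\infty>0$. All constants below
are independent of $t$.

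On $K$, the continuous function $\alpha\ge4\Delta>0$ lies between two
positive constants. By {\bf B3} there is $\eps\in(0,1)$ such that $\beta$
gives mass at least $1/2$ to $\{|\hat u\cdot z|\le1-\eps\}$, for all
$\EE\in K$ and $u\ne0$. Therefore
\[
\Sigma+4\Delta=\int_D\big(1-(\hat u\cdot z)^2\big)\,b(\EE,u;dz)
\ge\frac\eps2\,\min_K\alpha>0 .
\]
The momentum is zero, so $\iint ff_*|u|^2=2\EE\ge2\EE_\infty$ and, by
Jensen's inequality, $M\le\iint ff_*|u|$. Using also $M\le\Ein^{1/2}$, we
deduce from \eqref{first} that, for some $c>0$,
\[
\frac{dM}{dt}\ge c-C\iint ff_*\,\big(|u|+|u|^2\Delta\big)\,dv\,dv_* .
\]
For each $\eta\in(0,1)$ we have, uniformly for $\EE\in K$,
\[
|u|+|u|^2\Delta\le C\eta\,(1+|u|^2)+C_\eta\,|u|^3\Delta,
\]
with $C$ independent of $\eta$. This is immediate for $|u|\le\eta$ and for
$|u|\ge1/\eta$. In between, $\Delta$ has a positive lower bound by {\bf H2}.
Fixing $\eta$ small enough and using \eqref{energy}, we get
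\[
\frac{dM}{dt}\ge\frac c2-C'\DD=\frac c2+C'\,\frac{d\EE}{dt}.
\]
Thus $M-C'\EE\to+\infty$, which contradicts $M\le\Ein^{1/2}$.
\qed

It remains to decide whether the cooling time is finite.

\begin{prop}\label{propInf}
If $\alpha(\EE)=O(\EE^{-1/2})$ as $\EE\to0$, then $T_c=\infty$.
\end{prop}

\pf{Proposition \ref{propInf}}
By continuity, $\alpha(\EE)\le C\EE^{-1/2}$ on all of $(0,\Ein]$. Hence
$\alpha(\EE)M\le C$, and \eqref{first} gives $dM/dt\ge-4CM$. It follows that
$\EE(t)^{1/2}\ge M(t)\ge M(0)e^{-4Ct}$, so the energy cannot tend to zero in
finite time.
\qed

\begin{prop}\label{propFin}
If $\Delta(\EE,u)\ge\Delta_0\EE^\delta$ with $\Delta_0>0$ and $\delta<-1/2$,
then $T_c<\infty$.
\end{prop}

\pf{Proposition \ref{propFin}}
Here we follow \cite[Proposition~5.5]{MMR}. By \eqref{energy} and Jensen's
inequality, $d\EE/dt\le-\Delta_0\EE^\delta(2\EE)^{3/2}$. With
$\gamma=-\delta-1/2>0$, this gives
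$\frac d{dt}\EE^\gamma\le-\gamma\Delta_0$. Hence
$T_c\le\Ein^\gamma/(\gamma\Delta_0)$.
\qed

These three propositions are parts (iii), (iv) and (v) of
Theorem~\ref{thNL}. When $b$ does not depend on $\EE$, the function $\alpha$
is constant, and the first two supply the remaining assertions of
Theorem~\ref{thL}. Both theorems are now proved.

\begin{rem}\rm
If $\alpha\le A$, then \eqref{first} gives $\frac d{dt}(1/M)\le4A$, whence
\[
\EE(t)\ge\big(M(0)^{-1}+4At\big)^{-2}.
\]
For a constant restitution coefficient this is the lower bound in Haff's
law. It is proved in \cite{MM} for data in $L^p$, $p>1$, and in \cite{AL}
without that assumption when the inelasticity is weak. Neither restriction
is needed here.
\end{rem}

\section*{Appendix: Unbounded intensity with bounded dissipation}
\addcontentsline{toc}{section}{Appendix: Unbounded intensity with bounded dissipation}
\setcounter{equation}{0}
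\setcounter{theo}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheo}{A.\arabic{theo}}

We prove the variant announced in point 2 of Remarks~\ref{rems}. No upper
bound on $\alpha$ is assumed.

\begin{prop}\label{propApp}
Suppose that $b$ is visco-elastic, that $\tilde b\ge b_0\,\alpha(\EE)$ for
some $b_0>0$, and that $\Delta\le\Delta_1$ on $(0,\Ein]\times\R^N$ for some
$\Delta_1\in(0,\infty)$. Then every maximal solution has $T_c=\infty$.
\end{prop}

\pf{Proposition \ref{propApp}}
Write $m_p=\int f|v|^p\,dv$ and $Y=m_3/\EE$.

\step{1. The third moment}
Let $S=|v|^2+|v_*|^2$ and $P=|v|^2|v_*|+|v||v_*|^2$. Then
\[
|v'|^3+|v'_*|^3\le S^{3/2},\qquad
|v|^3+|v_*|^3\le S^{3/2}\le|v|^3+|v_*|^3+P .
\]
Let $\hat V$ be a unit vector with $V=|V|\hat V$. If
$|\sigma\cdot\hat V|\le1/2$ in \eqref{visco}, then $|z\cdot\hat V|\le3/4$.
As $|u||V|\le S/2$, both $|v'|^2$ and $|v'_*|^2$ are then at most $7S/8$, so
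that $|v'|^3+|v'_*|^3\le(7/8)^{1/2}S^{3/2}$. The lower bound on $\tilde b$
therefore provides $\kappa>0$ such that
\[
\int_D\big(|v'|^3+|v'_*|^3-|v|^3-|v_*|^3\big)\,b(\EE,u;dz)
\le\alpha\,\big(P-\kappa(|v|^3+|v_*|^3)\big).
\]
Multiply by $\frac12|u|ff_*$ and integrate. We use $\int f_*|u|\,dv_*\ge|v|$
and the Cauchy--Schwarz inequalities $\EE^2\le Mm_3$ and $m_3^2\le\EE m_4$.
The result is
\begin{equation}\label{third}
\frac{dm_3}{dt}\le\alpha\,(2Mm_3-\kappa m_4)\le\alpha\,m_3\,(2M-\kappa Y).
\end{equation}
To justify this computation, take $\varphi=|v|^2\min(|v|,R)$ in
\eqref{weak}. Then
$\varphi'+\varphi'_*\le S\min(S^{1/2},R)\le\varphi+\varphi_*+P$, and
$|u|Pff_*$ is integrable. Letting $R\to\infty$ by Fatou's lemma, we obtain
the first inequality in \eqref{third} in integrated form. Hence $\alpha m_4$
is locally integrable on $[0,T_c)$. By \eqref{bound}, the equation then
holds in $L^1_3$. Thus $m_3$ is locally absolutely continuous, and
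\eqref{third} holds almost everywhere.

\step{2. Conclusion}
Suppose that $T_c<\infty$, so that $M\le\EE^{1/2}\to0$. We consider only
times so close to $T_c$ that $18M\le\kappa$. By \eqref{third} and
\eqref{first}, almost everywhere on $\{Y\ge1\}$,
\[
\frac d{dt}\log m_3\le-16\,\alpha M\le4\,\frac d{dt}\log M .
\]
If $Y\ge1$ held for all $t$ near $T_c$, then $m_3/M^4$ would be bounded
there. But $m_3/M^4\ge1/M\to\infty$. So there are times $s_j\to T_c$ with
$Y(s_j)<1$.

By \eqref{energy}, $-\frac d{dt}\log\EE\le8\Delta_1Y$. On $\{Y\ge1\}$ we
also have $dm_3/dt\le0$, and hence $dY/dt\le8\Delta_1Y^2$. It therefore
takes $Y$ a time at least $1/(16\Delta_1)$ to go from $1$ to $2$. For large
$j$ this forces $Y\le2$ on $[s_j,T_c)$. Then $\log\EE$ is bounded below on
that interval, a contradiction.
\qed

\begin{thebibliography}{99}

\bibitem{ABCL} R. Alonso, V. Bagland, Y. Cheng, B. Lods,
{\em One dimensional dissipative Boltzmann equation: measure solutions,
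cooling rate and self-similar profile}, arXiv:1505.07207.

\bibitem{AG} R. Alonso, I. M. Gamba,
{\em The Boltzmann equation for hard potentials with integrable angular
transition: coerciveness, exponential tails rates, and Lebesgue
integrability}, arXiv:2211.09188.

\bibitem{AL} R. Alonso, B. Lods,
{\em Two proofs of Haff's law for dissipative gases: the use of entropy and
the weakly inelastic regime}, J. Math. Anal. Appl. {\bf 397} (2013);
arXiv:1104.4877.

\bibitem{BGP} A. V. Bobylev, I. M. Gamba, V. Panferov,
{\em Moment inequalities and high-energy tails for Boltzmann equations with
inelastic interactions}, J. Stat. Phys. {\bf 116} (2004).

\bibitem{Br} H. Brezis,
{\em Functional Analysis, Sobolev Spaces and Partial Differential
Equations}, Springer, 2011.

\bibitem{CM} M. G. Crandall, A. Majda,
{\em Monotone difference approximations for scalar conservation laws},
Math. Comp. {\bf 34} (1980).

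\bibitem{DiB} G. Di Blasio,
{\em Differentiability of spatially homogeneous solutions of the Boltzmann
equation in the non Maxwellian case}, Comm. Math. Phys. {\bf 38} (1974).

\bibitem{GPV} I. M. Gamba, V. Panferov, C. Villani,
{\em On the Boltzmann equation for diffusively excited granular media},
Comm. Math. Phys. {\bf 246} (2004).

\bibitem{Haff} P. K. Haff,
{\em Grain flow as a fluid-mechanical phenomenon},
J. Fluid Mech. {\bf 134} (1983).

\bibitem{Kr} S. N. Kruzhkov,
{\em First order quasilinear equations in several independent variables},
Mat. Sb. {\bf 81} (1970).

\bibitem{Lu} X. Lu,
{\em Conservation of energy, entropy identity, and local stability for the
spatially homogeneous Boltzmann equation}, J. Stat. Phys. {\bf 96} (1999).

\bibitem{MM} S. Mischler, C. Mouhot,
{\em Cooling process for inelastic Boltzmann equations for hard spheres,
Part II: Self-similar solutions and tail behavior},
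J. Stat. Phys. {\bf 124} (2006); arXiv:math/0607536.

\bibitem{MMR} S. Mischler, C. Mouhot, M. Rodriguez Ricard,
{\em Cooling process for inelastic Boltzmann equations for hard spheres,
Part I: The Cauchy problem},
J. Stat. Phys. {\bf 124} (2006); arXiv:math/0607535.

\bibitem{MW} S. Mischler, B. Wennberg,
{\em On the spatially homogeneous Boltzmann equation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 16} (1999).

\bibitem{Pov} A. Ya. Povzner,
{\em On the Boltzmann equation in the kinetic theory of gases},
Mat. Sb. {\bf 58} (1962).

\bibitem{Rey} T. Rey,
{\em Blow up analysis for anomalous granular gases}, arXiv:1104.5134.

\end{thebibliography}

\end{document}
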